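\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title[Hal\'asz's theorem for unbounded functions]{A sharp version of Hal\'asz's theorem for unbounded multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the sharp form of Hal\'asz's theorem for multiplicative functions $f$ such that $|f|^\alpha$ is bounded on average, for every $\alpha>1$ and with no further hypothesis. If $\ell\log x$ is the size of the Dirichlet series of $f$ near the $1$-line, then $\sum_{n\le x}f(n)\ll\alpha x\ell^{1-1/\alpha}$, uniformly in $\alpha$. When $|f|\le1$, optimising $\alpha$ gives the classical bound $x\ell\log(1/\ell)$. We also prove a version for $\alpha=1$.
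\end{abstract}

\maketitle

\section{Introduction}

Let $f:\mathbb N\to\mathbb C$ be multiplicative, and write
\[
S(x):=\sum_{n\le x}f(n),\qquad F(s):=\sum_{n=1}^\infty\frac{f(n)}{n^s},\qquad F_x(s):=\prod_{p\le x}\sum_{k=0}^\infty\frac{f(p^k)}{p^{ks}}.
\]
Hal\'asz's theorem bounds $S(x)$, when $|f(n)|\le1$ for all $n$, in terms of
\[
L(x):=\sup_{\operatorname{Re}s=1+1/\log x}\Big|\frac{F(s)}s\Big|\qquad\text{and}\qquad \ell=\ell(x):=\frac{L(x)}{\log x}.
\]
We shall assume only that, for some $\alpha\ge1$ and $B\ge1$,
\begin{equation}\label{hyp}
\sum_{n\le y}|f(n)|^\alpha\le B^\alpha y\qquad\text{for all }y\ge1.
\end{equation}

\begin{thm}
Let $f$ be a multiplicative function satisfying \eqref{hyp} with $\alpha>1$. Then for all $x\ge3$,
\[
|S(x)|\ll\alpha\,x\Big(\frac{L(x)}{\log x}\Big)^{1-1/\alpha},
\]
where the implied constant depends only on $B$. The same holds with $L(x)$ replaced by $L^*(x):=\sup_{t\in\mathbb R}|F_x(1+it)/(1+it)|$.
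\end{thm}

The hypothesis \eqref{hyp} remains true when $\alpha$ is decreased. Decreasing it to $\log(e+1/\ell)$ if it is larger than this, we obtain
\begin{equation}\label{minform}
|S(x)|\ll x\,\ell^{1-1/\alpha}\min\big(\alpha,\log(e+1/\ell)\big).
\end{equation}
If $|f|\le1$ then every $\alpha$ is admissible with $B=1$, and \eqref{minform} becomes $|S(x)|\ll x\ell\log(e+1/\ell)$. So Theorem 1 contains the version of Hal\'asz's theorem proved by Granville, Harper and Soundararajan \cite{GHS1} (see Remark \ref{rem:GHS}). For fixed $\alpha$ there is no logarithm, and the one in the classical bound comes from the growth of the constant as $\alpha\to\infty$.

When $\alpha=1$ the sum $S(x)$ can have size $x$ although $\ell$ is tiny. Our second result shows that only very large values of $f$ can cause this.

\begin{thm}
Let $f$ be a multiplicative function satisfying \eqref{hyp} with $\alpha=1$. Then for all $x\ge3$ and $Z\ge1$,
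\[
|S(x)|\le\sum_{\substack{n\le x\\|f(n)|>Z}}|f(n)|+O_B\big(x\,(Z\ell)^{1/2}\log^3(e+1/\ell)\big).
\]
\end{thm}

For example, taking $Z=1+\ell^{-1/2}$ shows that, for fixed $b>0$,
\begin{equation}\label{orlicz}
\sum_{n\le y}|f(n)|\log^b(2+|f(n)|)\ll y\ \text{ for all }y\ge1\quad\Longrightarrow\quad S(x)\ll\frac x{\log^b(e+1/\ell)}.
\end{equation}

The bound \eqref{minform} has the correct order in $x$, $\ell$ and $\alpha$ simultaneously.

\begin{thm}
There is an absolute constant $B$ with the following property. For all large $x$, all $\alpha\ge1$ and all $1\le V\le\frac13\log x$, there is a multiplicative function $f$ satisfying \eqref{hyp} for which
\[
L(x)\asymp V\qquad\text{and}\qquad|S(x)|\gg x\,\ell^{1-1/\alpha}\min\big(\alpha,\log(e+1/\ell)\big),
\]
with absolute implied constants.
\end{thm}

In Section 5 we also show that \eqref{orlicz} and the exponent $1/2$ in Theorem 2 are best possible, and that Theorem 1 becomes false if \eqref{hyp} is assumed only for $y\le x$. We do not claim that the power of the logarithm in Theorem 2 is optimal.

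\vspace{12pt}
For $|f|\le1$ the theorem is due to Hal\'asz \cite{Hal1,Hal2}, and its sharp form to Montgomery \cite{Mon}; see also \cite{GS,MV}. The formulation with a supremum of $|F(s)/s|$ is that of \cite[Corollary 1.2]{GHS2}. Quantitative extensions to unbounded functions have been given by Granville, Harper and Soundararajan \cite{GHS2}, Mangerel \cite{Man} and Tenenbaum \cite{Ten}. These allow the mean of $|f|$ to grow, so our results do not contain them, but they require the values $f(p)$ to be bounded. In contrast, \eqref{hyp} allows $|f(p)|$ to be as large as $p^{1/\alpha}$, and it does not even imply that $\sum_{p\le y}|f(p)|\log p\ll y$.

The class \eqref{hyp} with $\alpha>1$ is the setting of the mean value theorems of Elliott \cite{Ell1,Ell2} and Daboussi \cite{Dab}, which Indlekofer \cite{Ind1,Ind2} extended to uniformly summable functions. Those theorems describe the limiting behaviour of $S(x)/x$. Theorems 1 and 2 may be regarded as quantitative forms of their criteria for the mean value to vanish. We are not aware of an earlier sharp estimate in these classes.

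\vspace{12pt}
We take from \cite{GHS1} the idea of writing $S(x)$ as a triple convolution over $pqn\le x$, split according to the size of $\log(x/p)$. The use of Plancherel's formula to bound such sums goes back to Hal\'asz. Two further ingredients are needed here. The first is a local bound for $|f(p)|^\alpha$: if this were large on a range of primes, then products of many such primes would violate \eqref{hyp} far beyond $x$, unless $f$ is unusually small on the small integers, and in that case we gain for a different reason. The second is to omit from the convolution the primes at which $f$ is too large, with thresholds depending on $\log(x/p)$. Everything omitted is collected into one weight on the integers, to which we apply \eqref{hyp} just once. This makes a mean square argument possible when $\alpha<2$, and keeps it uniform in $\alpha$.

\section{Two lemmas concerning prime numbers}

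In Sections 2--4 we assume \eqref{hyp}, and implied constants depend only on $B$ unless we say otherwise. The letters $p,q$ denote primes. We put
\[
X:=\log x,\qquad\theta:=1-1/\alpha,\qquad\sigma(u):=e^{-u}S(e^u).
\]
If $0\le w(n)\le1$, and $\beta\ge1$ satisfies $\beta\theta\le1$, then H\"older's inequality gives
\begin{equation}\label{holder}
\sum_{n\le y}|f(n)|w(n)\le By\Big(\frac1y\sum_{n\le y}w(n)^\beta\Big)^\theta.
\end{equation}
In particular $\sum_{n\le y}|f(n)|\le By$ and $|\sigma(u)|\le B$. For $U\ge1$ define
\[
\eta(U):=\frac1{B^2U}\int_0^U|\sigma(u)|^2\,du,\qquad\nu(U):=30\alpha B^\alpha\log\frac e{\eta(U)}.
\]
Since $\sigma(u)=e^{-u}$ on $[0,\log2)$, we have $1/U\ll\eta(U)\le1$. Hence
\begin{equation}\label{nusize}
\nu(U)^{1/\alpha}\ll\Big(\log\frac e{\eta(U)}\Big)^{1/\alpha}\ll\log(eU).
\end{equation}
The following lemma is our substitute for the bound $|f(p)|\le1$.

\begin{lem}
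For all $1\le U\le Y$ we have
\[
\sum_{Y-U\le\log p\le Y}\frac{|f(p)|^\alpha\log p}p\le\nu(U)\,Y.
\]
\end{lem}

\begin{proof}[Proof of Lemma 1]
Write $r=|f|^\alpha$, $A=B^\alpha$ and $\eta=\eta(U)$. Let $k=\lceil\alpha\log(2/\eta)/\log2\rceil$, so that $k\ge1$ and $10Ak\le\nu(U)$. For $j\ge0$ let $R_j$ be the sum of $r(n)/n$ over the integers with
\[
j(Y-U)\le\log n\le jY+U.
\]
Partial summation from \eqref{hyp} gives $R_k\le A(1+(k+1)U)\le(k+2)AU$. On the other hand,
\[
B\eta U\le\int_0^U|\sigma(u)|\,du\le\sum_{n\le e^U}\frac{|f(n)|}n\le R_0^{1/\alpha}(2U)^\theta,
\]
so that $R_0\ge2AU(\eta/2)^\alpha\ge2^{1-k}AU$.

Suppose that the sum in the lemma exceeds $10AkY$. Let $0\le j<k$, and let $d$ be counted in $R_j$. Since $r(p)\le Ap$, the primes dividing $d$ contribute at most $A\log d\le AkY$ to that sum. For each of the other primes, $n=dp$ is counted in $R_{j+1}$ and $r(n)=r(d)r(p)$. As $\sum_{p\mid n}\log p\le(k+1)Y$ for such $n$, we get
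\[
(k+1)Y R_{j+1}\ge9AkY R_j,
\]
and so $R_{j+1}\ge4R_j$. Therefore $R_k\ge2^{k+1}AU>(k+2)AU$, a contradiction.
\end{proof}

We shall also need to pass between sums over primes and integrals. If $I$ is an interval of length $h\le1$, then the Brun--Titchmarsh inequality implies that
\begin{equation}\label{BT}
\sum_{\log p\in I,\ p\ge h^{-2}}\frac{\log p}p\ll h.
\end{equation}

\begin{lem}
Let $\tau(u)=e^{-u}\sum_{n\le e^u}a(n)$, where $|a(n)|\le|f(n)|$, and let $1\le U\le X$. Then for $0<h\le1$,
\begin{equation}\label{osc}
\int_{-1}^U\sup_{|v|\le h}|\tau(u+v)-\tau(u)|^2\,du\ll hU.
\end{equation}
Moreover
\begin{equation}\label{sample}
\sum_{\substack{p>X^{10}\\0\le\log(x/p)\le U}}\frac{\log p}p\Big|\tau\Big(\log\frac xp\Big)\Big|^2\ll\int_0^U|\tau(u)|^2\,du+X^{-4}.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma 2]
Let $\Delta(u)$ be the supremum of $|\tau(u+v)-\tau(u)|$ over $|v|\le h$. This is at most $2B$, and also at most the variation of $\tau$ on $[u-h,u+h]$. The total variation of $\tau$ on $(-\infty,U+1]$ is at most $2\sum_{n\le e^{U+1}}|f(n)|/n\ll U$, and \eqref{osc} follows. For \eqref{sample}, take $h=X^{-5}$ and $v=\log(x/p)$ in
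\[
|\tau(v)|^2\le\frac2h\int_{v-h}^v\big(|\tau(u)|^2+\Delta(u)^2\big)\,du.
\]
Then sum over $p$, using \eqref{BT} and \eqref{osc}.
\end{proof}

\section{Proof of Theorems 1 and 2: the combinatorial part}

Let $L$ denote either $L(x)$ or, if $\alpha>1$, $L^*(x)$, and put $\ell=L/X$. We shall see in Lemma 3 that $L\gg1$. Let $K\ge1$ be an integer, to be chosen later, such that
\[
W:=Xe^{-K}\ge\max(2,L).
\]
Put $T:=W/L\ge1$, so that $e^{-K}=T\ell$. For $0\le k\le K$ set
\[
U_k:=We^k,\qquad\lambda_k:=\log(U_k/L)=k+\log T,\qquad\eta_k:=\eta(U_k),\qquad\nu_k:=\nu(U_k).
\]
For $1\le k\le K$ we use the sets of primes
\begin{align*}
\mathcal P_k&:=\{p>X^{10}:\ U_{k-1}<\log(x/p)\le U_k,\ |f(p)|^\alpha\le\nu_kk^2e^K\},\\
\mathcal Q_k&:=\{q\le e^{U_k}:\ |f(q)|^\alpha\le\nu_kk^2e^k\},
\end{align*}
and we let $\mathcal P$ be the union of the $\mathcal P_k$. By \eqref{nusize},
\begin{equation}\label{crude}
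|f(p)|\ll X^2\quad(p\in\mathcal P),\qquad|f(q)|\ll U_k^2\quad(q\in\mathcal Q_k).
\end{equation}
Apply Lemma 1 with $U=U_k$, and with $Y=X$ or $Y=U_k$. It shows that the primes excluded from $\mathcal P_k$, or from $\mathcal Q_k$, only because $|f|$ is too large satisfy
\begin{equation}\label{excluded}
\sum_{p\text{ excluded}}\frac{\log p}p\le\frac W{k^2}.
\end{equation}

For $p\in\mathcal P_k$ and $m\le x/p$ define
\[
v_p(m):=\frac1{\log(x/p)}\sum_{q\|m,\ q\in\mathcal Q_k}\log q\qquad\text{if }\eta_k>e^{-2\lambda_k},
\]
and $v_p(m):=1$ otherwise. (In the latter case $\sigma$ is already so small that a third variable is not needed.) For $n\le x$ define
\[
w(n):=1-\frac1X\sum_{p\|n,\ p\in\mathcal P}v_p(n/p)\log p.
\]
Both $v_p$ and $w$ take values in $[0,1]$. Multiplying by $f(n)$ and summing, we find that
\begin{equation}\label{decomp}
S(x)=\sum_{n\le x}f(n)w(n)+\frac1X\sum_{k=1}^KS_k+O\Big(\frac xX\Big),
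\end{equation}
where
\[
S_k:=\sum_{p\in\mathcal P_k}f(p)\log p\sum_{m\le x/p}f(m)v_p(m).
\]
The error term accounts for the pairs with $p\mid m$. By \eqref{crude}, these contribute $\ll X\sum_{m\le x/X^{10}}|f(m)|\log m\ll x/X^8$.

\vspace{12pt}
Next we show that $w$ is small on average. Precisely, for $1\le\beta\le2$,
\begin{equation}\label{wsmall}
\frac1x\sum_{n\le x}w(n)^\beta\ll e^{-K}\min\Big(K,\frac1{\beta-1}\Big),
\end{equation}
the minimum being $K$ when $\beta=1$. Put $w_0(n):=1-X^{-1}\sum_{p\|n,\,p\in\mathcal P}\log p$. By convexity,
\begin{equation}\label{convex}
w(n)^\beta\le2w_0(n)^\beta+2\sum_{p\|n,\ p\in\mathcal P}\frac{\log p}X\big(1-v_p(n/p)\big)^\beta.
\end{equation}
Let $n^\flat:=\prod_{p\|n}p$. Since $n/n^\flat$ is powerful, we have
\begin{equation}\label{flat}
\sum_{n\le y}\log^2(y/n^\flat)\ll\sum_{b\text{ powerful}}\frac yb(1+\log^2b)\ll y.
\end{equation}
Now
\[
w_0(n)=\frac{\log(x/n^\flat)}X+\frac1X\sum_{p\|n,\ p\le X^{10}}\log p+\frac1X\sum_{\substack{p\|n,\ p>X^{10}\\p\notin\mathcal P}}\log p.
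\]
The first two terms have mean square $\ll(\log X)^2/X^2$ over $n\le x$, by \eqref{flat} and Mertens' estimate. The third term is at most $1$. Each prime in it either has $\log(x/p)\le W$ or is counted in \eqref{excluded} for some $k$, so its mean is $\ll W/X$.

Similarly, if $p\in\mathcal P_k$ and $y=x/p$, then $1-v_p(m)$ is either zero or equal to
\[
\frac{\log(y/m^\flat)}{\log y}+\frac1{\log y}\sum_{q\|m,\ q\notin\mathcal Q_k}\log q.
\]
So the mean of $(1-v_p(m))^\beta$ over $m\le y$ is $\ll U_k^{-\beta}+W/(k^2U_k)$. As $\sum_{p\in\mathcal P_k}(\log p)/p\ll U_k$, it follows from \eqref{convex} that
\[
\frac1x\sum_{n\le x}w(n)^\beta\ll\Big(\frac{\log X}X\Big)^\beta+\frac WX+\frac1X\sum_{k=1}^KU_k^{1-\beta}.
\]
The last two terms are acceptable for \eqref{wsmall}, since $U_k\ge e^k$ and $X\ge e^K$. For the first, $(\log X)/X\le Ke^{-K}\le e^{-K/2}$, so that term is at most $Ke^{-K}e^{-(\beta-1)K/2}$, which is also acceptable. This proves \eqref{wsmall}.

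\vspace{12pt}
In the next section we shall prove that, for $1\le k\le K$,
\begin{equation}\label{remains}
\frac{|S_k|}{xX}\ll\frac{e^{-\theta K}}T\times\begin{cases}\lambda_k^{2/\alpha}e^{-k/\alpha}&\text{if }\alpha\ge2,\\ \lambda_k^4\,e^{-\theta k}&\text{if }1\le\alpha<2.\end{cases}
\end{equation}
Let us deduce both theorems from this. Given $T_0\ge1$, we take $K$ to be the largest integer with $Xe^{-K}\ge T_0\max(2,L)$. Since $L\gg1$, either $K\ge1$ and $T\asymp T_0$, or else $T_0\ell\gg1$.

For Theorem 1 we may assume $\ell\le1$, and we take $T_0=\theta^{-6}$. Note that $T_0^\theta\ll1$. If $K<1$ then $\ell^\theta\gg1$, and the bound $|S(x)|\le Bx$ suffices. Otherwise $e^{-\theta K}=(T\ell)^\theta\ll\ell^\theta$. By \eqref{holder} and \eqref{wsmall} with $\beta=\min(2,1/\theta)$, the first sum in \eqref{decomp} is $\ll x(\alpha e^{-K})^\theta\ll\alpha x\ell^\theta$. If $\alpha\ge2$ then $T\asymp1$ and
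\[
\sum_{k\le K}\lambda_k^{2/\alpha}e^{-k/\alpha}\ll\alpha^{2/\alpha}\sum_{k\ge1}\Big(1+\frac k\alpha\Big)e^{-k/\alpha}\ll\alpha.
\]
If $\alpha<2$ then $\log T\ll1/\theta$, so $\sum_{k\le K}\lambda_k^4e^{-\theta k}\ll\theta^{-5}\ll T$. In either case \eqref{remains} shows that the $S_k$ contribute $\ll\alpha x\ell^\theta$ to \eqref{decomp}. Finally $x/X\ll x\ell$, and Theorem 1 follows.

For Theorem 2 we may assume $Z\ell\le1$. Put $\mathcal L=\log(e+1/\ell)$ and take $T_0=\mathcal L^2(Z\ell)^{-1/2}$. If $K<1$ then $\mathcal L^2(Z\ell)^{1/2}\ge T_0\ell\gg1$, and the result is again trivial. Otherwise $K\le\lambda_K=\log(1/\ell)\le\mathcal L$. In the first sum in \eqref{decomp} we separate the terms with $|f(n)|>Z$, and bound the others using \eqref{wsmall} with $\beta=1$. Together with \eqref{remains}, this gives
\[
|S(x)|\le\sum_{\substack{n\le x\\|f(n)|>Z}}|f(n)|+O\Big(xZT\ell\mathcal L+\frac{x\mathcal L^5}T+x\ell\Big),
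\]
and the error term is $O(x(Z\ell)^{1/2}\mathcal L^3)$, as required.

\begin{remark}\label{rem:GHS}
In \cite[Theorem 1]{GHS1}, where $|f|\le1$, the role of $L$ is played by the square root of
\[
\sum_{|N|\le X^2+1}\frac1{N^2+1}\sup_{|t-N|\le1/2}|F_x(1+it)|^2.
\]
For large $x$ that quantity is $\gg L^*(x)$, because $L^*(x)\gg1$ while $|F_x(1+it)/(1+it)|\ll1/X$ for $|t|>X^2$. Thus that theorem follows from \eqref{minform}.
\end{remark}

\begin{remark}
Fix $\alpha>1$. By \eqref{holder} and the bound $|f(p)|\le Bp^{1/\alpha}$, the sums $\sum_p\sum_{k\ge2}|f(p^k)|/p^k$ and $\sum_p|f(p)|^2/p^2$ are $O_{\alpha,B}(1)$. Applying $|1+z|\le\exp(\operatorname{Re}z+|z|^2/2)$ to each factor of $F_x(1+it)$, we obtain Theorem 1 in pretentious form:
\[
|S(x)|\ll_{\alpha,B}x\,e^{-(1-1/\alpha)M},\qquad M:=\min_{t\in\mathbb R}\Big(\sum_{p\le x}\frac{1-\operatorname{Re}(f(p)p^{-it})}p+\log(1+|t|)\Big).
\]
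\end{remark}

\section{Proof of Theorems 1 and 2: the analytic part}

We now establish \eqref{remains}. Write $\|\cdot\|_U$ for the norm of $L^2[0,U]$, and $*$ for additive convolution. The Dirichlet series enters only through the next lemma.

\begin{lem}
If $0<U\le X$ and $\phi\in L^2(\mathbb R)$ vanishes on $(-\infty,0)$, then $\|\sigma*\phi\|_U\le eL\|\phi\|_U$. In particular $L\gg1$.
\end{lem}

\begin{proof}[Proof of Lemma 3]
We may assume that $\phi$ is supported on $[0,U]$. The integrable function $\sigma(u)e^{-u/X}$ has Fourier transform $F(s)/s$, where $s=1+1/X+it$. Its convolution with $\phi(u)e^{-u/X}$ is $(\sigma*\phi)(u)e^{-u/X}$, so Plancherel's formula gives the inequality with $L=L(x)$.

If $\alpha>1$ then the Dirichlet series of $F_x$ converges absolutely on the $1$-line. Restricting $f$ to integers with no prime factor exceeding $x$ does not change $\sigma$ on $[0,X]$, and produces an integrable function with Fourier transform $F_x(1+it)/(1+it)$. This gives the inequality with $L=L^*(x)$.

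For the last claim take $U=\log2$ and $\phi=1$ on $[0,U]$, where $(\sigma*\phi)(u)=1-e^{-u}$.
\end{proof}

\begin{lem}
Let $2\le U\le X$, let $\mathcal Q$ be a set of primes $q\le e^U$ with $|f(q)|\ll U^2$, and put
\[
D(u):=e^{-u}\sum_{m\le e^u}f(m)\sum_{q\|m,\ q\in\mathcal Q}\log q.
\]
Set $E=1$ if $\alpha\ge2$, and $E=\log^2U$ if $\alpha<2$. Then
\[
\|D\|_U^2\ll L^2\sum_{q\in\mathcal Q}\frac{|f(q)|^2\log q}q+(L^2+E^2)U.
\]
\end{lem}

\begin{proof}[Proof of Lemma 4]
Let $\mu$ be the measure with mass $f(q)(\log q)/q$ at $\log q$, for each $q\in\mathcal Q$. For $0\le u\le U$,
\[
(\sigma*\mu)(u)-D(u)=e^{-u}\sum_{q\in\mathcal Q}f(q)\log q\sum_{n\le e^u/q,\ q\mid n}f(n).
\]
By \eqref{holder} and partial summation, the primes $q\le U^{10}$ contribute
\[
\ll\sum_{q\le U^{10}}\frac{|f(q)|\log q}{q^{1+\theta}}\ll E.
\]
The others contribute $\ll e^{-u}U^2\sum_{n\le e^u/U^{10}}|f(n)|\log n\ll1$. So it suffices to prove the bound for $\sigma*\mu$.

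Write $\mu=\mu_0+\mu_1$, according as $q\le U^{10}$ or $q>U^{10}$. These measures have total variation $\ll\log^2U$ and $\ll U^2$ respectively. Let $\phi_h$ equal $1/h$ on $[0,h]$ and zero elsewhere. By \eqref{osc},
\begin{equation}\label{smooth}
\|\sigma-\sigma*\phi_h\|_U\ll(hU)^{1/2}.
\end{equation}
With $h=U^{-1/2}$, this and Lemma 3 give $\|\sigma\|_U\ll LU^{1/4}$. Therefore, by Minkowski's inequality,
\[
\|\sigma*\mu_0\|_U\ll LU^{1/4}\log^2U\ll LU^{1/2}.
\]
With $h=U^{-5}$, the same three tools give $\|\sigma*\mu_1\|_U\ll L\|\phi_h*\mu_1\|_U+1$. Finally, by the Cauchy--Schwarz inequality and \eqref{BT},
\[
|(\phi_h*\mu_1)(u)|^2\ll\frac1h\sum_{\substack{q\in\mathcal Q\\u-h\le\log q\le u}}\frac{|f(q)|^2\log q}q,
\]
and integrating over $u$ completes the proof.
\end{proof}

Fix $1\le k\le K$. If $\eta_k>e^{-2\lambda_k}$ let $\tau=D/U_k$, where $D$ is as in Lemma 4 with $U=U_k$ and $\mathcal Q=\mathcal Q_k$. Otherwise let $\tau=\sigma$. In both cases $\tau$ has the form required in Lemma 2 for $u\le U_k$, and for $p\in\mathcal P_k$ we have
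\[
\Big|\sum_{m\le x/p}f(m)v_p(m)\Big|\le\frac{ex}p\Big|\tau\Big(\log\frac xp\Big)\Big|.
\]
So the Cauchy--Schwarz inequality and \eqref{sample} yield $|S_k|/(xX)\ll\sqrt{I_1I_2}$, where
\[
I_1:=\frac1X\sum_{p\in\mathcal P_k}\frac{|f(p)|^2\log p}p,\qquad I_2:=\frac{\|\tau\|_{U_k}^2+X^{-4}}X.
\]
To use Lemma 4 we also need $I_3:=U_k^{-1}\sum_{q\in\mathcal Q_k}|f(q)|^2(\log q)/q$.

If $\alpha\ge2$, then Lemma 1 and H\"older's inequality give
\begin{equation}\label{large}
I_1\ll\nu_k^{2/\alpha}e^{(k-K)(1-2/\alpha)},\qquad I_3\ll\nu_k^{2/\alpha}.
\end{equation}
If $\alpha<2$, we write $|f|^2=|f|^\alpha(|f|^\alpha)^{2/\alpha-1}$, and bound the second factor using the definitions of $\mathcal P_k$ and $\mathcal Q_k$. Lemma 1 then gives
\begin{equation}\label{small}
I_1\le\nu_k^{2/\alpha}k^2e^{K(2/\alpha-1)},\qquad I_3\le\nu_k^{2/\alpha}k^2e^{k(2/\alpha-1)}.
\end{equation}

We claim that
\begin{equation}\label{I2}
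\nu_k^{2/\alpha}I_2\ll\frac{L^2}{XU_k}\times\begin{cases}\lambda_k^{4/\alpha}&\text{if }\alpha\ge2,\\ \lambda_k^6\,e^{k(2/\alpha-1)}&\text{if }\alpha<2.\end{cases}
\end{equation}
The term $X^{-4}$ in $I_2$ is acceptable, by \eqref{nusize} and since $L\gg1$. Suppose first that $\eta_k>e^{-2\lambda_k}$. Then $\nu_k^{1/\alpha}\ll\lambda_k^{1/\alpha}$ by \eqref{nusize}, and Lemma 4 (which applies by \eqref{crude}) gives
\[
\|\tau\|_{U_k}^2\ll\frac{L^2}{U_k}\Big(I_3+1+\frac{E^2}{L^2}\Big).
\]
Since $k\le\lambda_k$ and $\log^2U_k=(\lambda_k+\log L)^2\ll L\lambda_k^2$, the claim follows from our bounds for $I_3$. Suppose instead that $\eta_k\le e^{-2\lambda_k}$. The function $\eta\log^{2/\alpha}(e/\eta)$ increases on $(0,1/e]$, so
\[
\nu_k^{2/\alpha}\|\sigma\|_{U_k}^2\ll U_k\,\eta_k\log^{2/\alpha}(e/\eta_k)\ll U_ke^{-2\lambda_k}\lambda_k^{2/\alpha}=\frac{L^2}{U_k}\lambda_k^{2/\alpha},
\]
and \eqref{I2} holds again.

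Now $L^2/(XU_k)=T^{-2}e^{-K-k}$. Hence \eqref{large} and \eqref{I2} give
\[
I_1I_2\ll T^{-2}\lambda_k^{4/\alpha}e^{-2\theta K-2k/\alpha}\qquad(\alpha\ge2),
\]
while \eqref{small} and \eqref{I2} give
\[
I_1I_2\ll T^{-2}\lambda_k^8\,e^{-2\theta(K+k)}\qquad(\alpha<2).
\]
This is \eqref{remains}, and so Theorems 1 and 2 are proved. \qed

\section{Proof of Theorem 3: extremal examples}

As in the examples for bounded functions in \cite{Mon,MV,GS}, we start from a function on the small primes, and then choose the values at the largest primes so that their contributions line up. Here we may also amplify those values. Implied constants in the proof are absolute, and $x$ is large.

Let $1\le U\le X/3$ and $0<H\le X/U$. Let $g$ be multiplicative with $|g|\le1$, and supported on squarefree integers with no prime factor exceeding $e^U$. Define $S_g$, $\sigma_g$ and $G$ from $g$ as $S$, $\sigma$ and $F$ were defined from $f$. We take $f$ to be multiplicative and supported on squarefree integers, with
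\[
f(p)=g(p)\quad(p\le e^U),\qquad|f(p)|=H\quad(xe^{-U}<p\le x),
\]
and $f(p)=0$ otherwise. Call the primes in $(xe^{-U},x]$ large. Their reciprocals sum to at most $CU/X$ for some constant $C$, so $|F(s)|\asymp|G(s)|$ when $\operatorname{Re}s\ge1$. If $n$ has exactly $j$ distinct large prime factors then $|f(n)|\le H^j$, and the number of such $n\le y$ is at most
\begin{equation}\label{count}
y\,(CU/X)^j/j!\,.
\end{equation}
Thus \eqref{hyp} holds with $B=e^C$ whenever $H^\alpha\le X/U$.

The large primes exceed $\sqrt x$, so $S(x)=S_g(x)+\sum_{p\text{ large}}f(p)S_g(x/p)$. We choose the arguments of the $f(p)$ so that all the nonzero terms here have the same argument. Split $[0,U)$ into intervals of equal length $h\asymp X^{-2}$. By the prime number theorem, the primes with $\log(x/p)$ in any one of them have $\sum1/p\gg h/X$. Since $\sigma_g$ has total variation $O(U)$ on $[0,U]$, and $\int_0^U|\sigma_g|\ge1/2$, we conclude that
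\begin{equation}\label{lower}
|S(x)|\ge Hx\sum_{p\text{ large}}\frac{|\sigma_g(\log(x/p))|}p\gg\frac{Hx}X\int_0^U|\sigma_g(u)|\,du.
\end{equation}

To prove Theorem 3, take
\[
J=\min\Big(\alpha,\log\frac X{3V}\Big),\qquad U=Ve^J,\qquad H=(X/U)^{1/\alpha}\asymp(X/V)^{1/\alpha},
\]
with $g(p)=1$ for $p\le e^V$ and $g(p)=i$ for $e^V<p\le e^U$. Then $|G(1+a)|\asymp V$ for $0<a\le1/V$, and
\[
\log|G(1+1/X+it)|\le\log V+\sum_{e^V<p\le e^U}\frac{\sin(t\log p)}p+O(1).
\]
The primes with $\log p\le1+|t|$ contribute at most $\log(1+|t|)+O(1)$ to this sum. The others contribute $O(1)$, by partial summation from $\sum_{p\le e^u}1/p=\log u+\text{const}+O(u^{-2})$ and the boundedness of the sine integral. Hence $L(x)\asymp V$.

In view of \eqref{lower}, it now suffices to show that
\begin{equation}\label{L1}
\int_0^U|\sigma_g(u)|\,du\gg V(1+J).
\end{equation}
For $0\le u\le V$ the sum $S_g(e^u)$ counts squarefree integers, so the integral is $\gg V$. We may therefore assume that $J$ is large. Put
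\[
\Phi(a):=\frac{G(1+a)}{1+a}=\int_0^\infty\sigma_g(u)e^{-au}\,du,\qquad a_0:=(UV)^{-1/2}.
\]
If $c_0>0$ is a small constant and $a_0\le a\le c_0/V$, then $|\Phi(a)|\asymp V$ and
\[
-\operatorname{Im}\frac{\Phi'(a)}{\Phi(a)}=\sum_{e^V<p\le e^U}\frac{\log p}{p^{1+a}}+O(1)=\frac{e^{-aV}-e^{-aU}}a+O(1)\gg\frac1a.
\]
Consequently
\[
VJ\ll\int_{a_0}^\infty|\Phi'(a)|\,da\le\int_0^\infty|\sigma_g(u)|e^{-a_0u}\,du\le\int_0^U|\sigma_g(u)|\,du+\frac{e^{-a_0U}}{a_0}.
\]
The last term is at most $V$. This gives \eqref{L1}, and with it Theorem 3. \qed

\begin{remark}
Take $g(p)=1$ for all $p\le e^U$, and $H=(X/U)(\log(X/U))^{-b}$. By \eqref{count}, the hypothesis of \eqref{orlicz} holds with a constant depending only on $b$. Here $\ell\asymp U/X$, and \eqref{lower} gives $|S(x)|\gg x(\log(X/U))^{-b}$. So \eqref{orlicz} is sharp.
\end{remark}

\begin{remark}
Fix $0<c<1$, and take $U=X^{1/2}$ and $g(p)=c$ for $p\le e^U$. With constants depending on $c$, we have the standard estimate $\sigma_g(u)\asymp(1+u)^{c-1}$ on $[0,U]$. Together with \eqref{lower} and the estimates of Mertens and Chebyshev, this gives
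\[
L(x)\asymp U^c,\qquad|S(x)|\gg\frac{xHU^c}X,\qquad\sum_{n\le y}|f(n)|^2\ll y\Big(1+\frac{H^2U^{c^2}}X\Big)\quad(y\le x).
\]

First let $c=1/2$ and $H=X^{7/16}$. Then the inequality in \eqref{hyp} holds for all $y\le x$, with $\alpha=2$ and $B\ll1$. But $|S(x)|\gg xX^{-5/16}$, whereas $\ell^{1/2}\asymp X^{-3/8}$. So Theorem 1 requires \eqref{hyp} for some $y$ beyond $x$.

Next let $H=U$, so that \eqref{hyp} holds with $\alpha=1$, and let $Z$ be a large constant multiple of $U^{c^2-c+1}$. The sum of $|f(n)|$ over $n\le x$ with $|f(n)|>Z$ is at most $Z^{-1}\sum_{n\le x}|f(n)|^2\le|S(x)|/2$, while
\[
|S(x)|\gg xU^{c-1}\asymp x(Z\ell)^{1/(1+c)}.
\]
Since $c$ may be taken arbitrarily close to $1$, the exponent $1/2$ in Theorem 2 cannot be increased.
\end{remark}

\end{document}
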